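\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\KE}{\mathrm{KE}}

\begin{document}
\title[Quasi-negative curvature and K\"ahler--Einstein metrics]{Quasi-negative holomorphic curvature and a uniform Schwarz lemma for K\"ahler--Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Wu--Yau \cite{WY2} and Diverio--Trapani \cite{DT} proved that a compact K\"ahler manifold $(X,\omega)$ of quasi-negative holomorphic sectional curvature $H$ satisfies $\int_X c_1(K_X)^n>0$, and hence has ample canonical bundle. This extended the negative case \cite{WY1,TY}. Since then, Wan \cite{Wan} has allowed Hermitian metrics on compact K\"ahler manifolds. Qing--Wang--Wang--Zhou \cite{QWWZ} and Zhang \cite{Zh} have proved the conjecture of \cite{HLWZ}, so that negativity at a point can be replaced by the absence of flat directions there. Zhang--Zheng \cite{ZZ} and Broder--Tang \cite{BT} allow a small positive part of $H$ on a fixed compact manifold. All these results concern compact $X$. For complete $X$, the K\"ahler--Einstein metrics of \cite{WY3,Tong,HLTT} are constructed from a bound $H\le-\kappa<0$ at every point, which gives the Schwarz inequality $\omega_{\KE}\ge c\kappa\,\omega$.

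This note shows that, for metrics of bounded curvature, the K\"ahler--Einstein metric exists and the same inequality holds when $H\le0$ and $H\le-\kappa$ only on a set of positive density. The manifold may be noncompact, of infinite volume, or collapsed. Positive curvature of order $\kappa$ is also allowed, and both orders in $\kappa$ are optimal. For bounded $H\le 0$ we obtain a necessary and sufficient condition for the existence of a K\"ahler--Einstein metric uniformly equivalent to $\omega$.

The continuity path is that of \cite{WY1,WY2}, and the preliminary use of the Ricci flow follows \cite{WY3}. Integration over $X$ is replaced by a variational argument for holomorphic discs. The technique of maximizing a disc functional, and varying the maximizer along a frame which is unitary on the boundary, comes from OpenAI's proof of Kobayashi's ampleness conjecture \cite{OAI}; see also \cite{Iwai}. There hyperbolicity bounds the discs. Here $X$ may contain entire curves, and the main new point is Lemma~\ref{le:gap}, which excludes large discs that are almost flat and carry almost no Ricci curvature.

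\section{Uniformly quasi-negative holomorphic sectional curvature}

Manifolds are connected and of complex dimension $n$. We write $dd^c=\sqrt{-1}\partial\bar\partial$, $\Delta_\omega=\tr_\omega dd^c$, and $\beta(v)=\beta_{i\bar j}v^i\bar v^j$ for a real form $\beta=\sqrt{-1}\beta_{i\bar j}dz^i\wedge d\bar z^j$. On a K\"ahler manifold $(X,\omega)$ put $\theta=-\Ric(\omega)$ and
\[
 H^+(x)=\max\Big\{0,\max_{|v|=1}H(v)\Big\},\qquad
 \sigma(x)=\min_{|v|=1}\big(|H(v)|+\theta(v)^2\big),
\]
where $v\in T^{1,0}_xX$. If $H\le-\kappa$ at $x$, then $\sigma(x)\ge\kappa$. If $H\le 0$ at $x$, then $\sigma(x)=0$ exactly when $R(v,\cdot,\cdot,\cdot)=0$ for some $v\ne0$ \cite[Lemma 2.1]{HLWZ}. Call a set \emph{$(D,\delta)$-thick} if it occupies at least the fraction $\delta$ of the volume of every geodesic ball of radius $D$.

\begin{theorem}\label{th:main}
Given $n$ and $D,\delta>0$, there are constants $\varepsilon,c,C>0$ with the following property. Let $(X,\omega)$ be a complete K\"ahler manifold with $|H|\le1$, and let $0<\kappa\le1$. Assume that
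\begin{itemize}
\item[(i)] the set $\{\sigma\ge\kappa\}$ is $(D,\delta)$-thick;
\item[(ii)] $H\le\varepsilon\kappa$ everywhere or, more generally, outside a set which occupies at most the fraction $(\varepsilon\kappa)^{3n+1}$ of each ball of radius $D$.
\end{itemize}
Then $X$ has a complete K\"ahler metric $\omega_{\KE}$ with $\Ric(\omega_{\KE})=-\omega_{\KE}$ and
\begin{equation}\label{eq:main}
 c\,\kappa\,\omega\le\omega_{\KE}\le C\kappa^{1-n}\omega .
\end{equation}
\end{theorem}

Since $[\omega_{\KE}]=2\pi c_1(K_X)$, we obtain the following.

\begin{coro}\label{co:cpt}
If moreover $X$ is compact, then $K_X$ is ample, and every $p$-dimensional subvariety $Y\subseteq X$, including $X$ itself, satisfies
\[
 \int_Yc_1(K_X)^p\ge\Big(\frac{c\kappa}{2\pi}\Big)^p\int_Y\omega^p .
\]
\end{coro}

After scaling, a compact quasi-negative metric satisfies (i) and (ii), with $D$ larger than the diameter and suitable $\delta,\kappa$. So the corollary contains the main theorem of \cite{WY2}. Theorem~\ref{th:main} also contains the existence theorem for negatively pinched complete metrics in \cite{WY3}.

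The ball with $H\equiv-\kappa$ shows that the lower bound in \eqref{eq:main} has the right order. For (ii), take $\omega_0+\kappa\,dd^c\varphi$ on a flat torus, where $\varphi=|z|^4$ near a point and $\kappa$ is small. Then $H\le-\kappa$ on a fixed ball and $|H|=O(\kappa)$, while $K_X$ is trivial. Thus the order of $\varepsilon\kappa$ cannot be improved either.

We first record some consequences of $|H|\le1$. The full curvature tensor is bounded by $C(n)$, so volume and Laplacian comparison apply. For each $p$, the metric lifted to $T_pX$ by $\exp_p$ has harmonic coordinates on a ball of radius $r_0(n)$, in which $g_{ab}(0)=\delta_{ab}$ and $\|g_{ab}\|_{C^{1,1/2}}\le C(n)$ \cite{JK}. We call this the \emph{chart at $p$}. It maps to $X$ by a local diffeomorphism.

For $F\ge0$, let $M_rF(p)$ be the mean of $F\circ\exp_p$ over the $r$-ball of $T_pX$. The geodesic flow preserves Liouville measure, so for $r\le1$,
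\begin{equation}\label{eq:liou}
 \int_{B(x,R)}F\le\int_{B(x,R+1)}M_rF,\qquad
 \int_{B(x,R)}M_rF\le\int_{B(x,R+1)}F .
\end{equation}

Finally, if $H\le\eta$ at a point, with $\eta\ge0$, then unit vectors $v,w$ there satisfy
\begin{equation}\label{eq:alg}
 R(v,\bar v,w,\bar w)\le C\sqrt{\eta+|H(v)|}.
\end{equation}
Indeed, averaging the curvature of $v+se^{\sqrt{-1}\vartheta}w$ over $\vartheta$ gives
\[
 H(v)+4s^2R(v,\bar v,w,\bar w)+s^4H(w)\le16\eta\qquad(0<s\le1),
\]
and one optimizes in $s$.

The proof of Theorem~\ref{th:main} rests on four lemmas. The first improves the metric, and the second turns thickness into a barrier function. In these two lemmas the constants depend only on $n,D,\delta$.

\begin{lemma}\label{le:smooth}
Under the hypotheses of Theorem~\ref{th:main}, with $\varepsilon$ small, there is a K\"ahler metric $\omega'$ with $C^{-1}\omega\le\omega'\le C\omega$ such that all covariant derivatives of its curvature are bounded, $-1\le H'\le C\varepsilon\kappa$, and $\sigma'\ge c\kappa$ on an open $(D',\delta')$-thick set. The derivative bounds are not claimed to be uniform.
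\end{lemma}

\begin{lemma}\label{le:barrier}
Let $(X,\omega)$ be complete K\"ahler with $|H|\le1$, and let $U$ be an open $(D,\delta)$-thick set. There are a constant $C_0$ and a function $\psi\in C^\infty(X)$ with
\begin{equation}\label{eq:psi}
 |\psi|\le C_0,\qquad dd^c\psi\ge-C_0\,\omega,\qquad
 \Delta_\omega\psi\ge1\ \text{ on }X\setminus U .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:smooth}]
Let $\lambda=c_1\sqrt\kappa$, with $c_1\le1/2$ to be chosen, and put
\[
 m=\min\Big\{\frac{c_1\kappa}2,\ \min_{|v|=1}\big(-H(v)+\lambda\theta(v)\big)\Big\}.
\]
By \eqref{eq:alg} with $\eta=H^+$,
\[
 -H(v)+\lambda\theta(v)\ge\tfrac12|H(v)|+\lambda|\theta(v)|-3H^+-C\lambda^2 .
\]
Therefore
\begin{equation}\label{eq:m}
 \frac{c_1\kappa}{2}\,1_{\{\sigma\ge\kappa\}}-3H^+-Cc_1^2\kappa\ \le\ m\ \le\ \sigma+\lambda\sqrt\sigma .
\end{equation}
The second inequality holds for any K\"ahler metric.

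By Shi \cite{Shi}, the K\"ahler--Ricci flow $\omega(\tau)$ starting at $\omega$ exists for $\tau\le\tau_0(n)$, with $|\nabla^k\mathrm{Rm}|\le C(n,k)\tau^{-k/2}$. Since $(\partial_\tau-\Delta)\mathrm{Rm}=\mathrm{Rm}*\mathrm{Rm}$, we have
\[
 (\partial_\tau-\Delta)H^+\le C_1,\qquad(\partial_\tau-\Delta)m\ge-C_1,\qquad C_1=C_1(n).
\]
These hold in the barrier sense, and so in distributions, because $H^+$ and $-m$ are locally maxima of compact smooth families of functions. In particular, $w=\max\{H^+-\varepsilon\kappa-C_1\tau,0\}$ is a subsolution of the heat equation.

Fix $p\in X$. By \cite{Tam}, applied to $X\times\mathbb R$ if $X$ is compact, there is a smooth $\rho$ with $|\rho-d(p,\cdot)|+|\nabla\rho|+|\nabla^2\rho|\le C(n)$. Let $\phi=e^{-k\rho}$ with $k=k(n)$ large. Then $|dd^c\phi|\le C\phi$, and $\int\phi\,\omega^n$ is comparable to $\vol B(p,1)$. The proportion of this integral outside $B(p,R)$ tends to zero uniformly as $R\to\infty$. Put
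\[
 \langle F\rangle_\tau=\int_XF\phi\,\omega(\tau)^n\Big/\int_X\phi\,\omega^n .
\]
On a ball of radius $D$, both $\phi$ and $\vol B(\cdot,D)$ vary by bounded factors. So Fubini's theorem, (i), (ii) and \eqref{eq:m} give
\[
 \langle w\rangle_0\le C(\varepsilon\kappa)^{3n+1},\qquad
 \langle m\rangle_0\ge(cc_1-Cc_1^2-C\varepsilon)\kappa .
\]
Testing the differential inequalities against $\phi$ gives $\partial_\tau\langle w\rangle_\tau\le C\langle w\rangle_\tau$ and $\partial_\tau\langle m\rangle_\tau\ge-C$. Fix $c_1$ small. For small $\varepsilon$ and $\tau=\varepsilon\kappa$ we get
\[
 \langle w\rangle_\tau\le C\tau^{3n+1},\qquad\langle m\rangle_\tau\ge c\kappa .
\]

At this time $w$ is $C\tau^{-1/2}$-Lipschitz, so $w(p)^{2n+1}\tau^n\le C\langle w\rangle_\tau$ by volume comparison. Hence $H^+(p)\le C\varepsilon\kappa$. Since $m\le\kappa$, the open set $U=\{m>c'\kappa\}$ has $\langle1_U\rangle_\tau\ge c'$ for some $c'>0$. As $p$ is arbitrary, $U$ is thick with uniform constants. On $U$ we have $\sigma\ge c\kappa$ by \eqref{eq:m}. Take for $\omega'$ a multiple of $\omega(\tau)$, depending only on $n$, which has $|H'|\le1$.
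\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:barrier}]
We use a real Monge--Amp\`ere equation to bound the Laplacian from below while keeping a one-sided Hessian bound. This is a device in the spirit of Aleksandrov's estimate; compare \cite{DG}.

Let $r$ be small. By \eqref{eq:liou}, each ball of radius $D+1$ contains a point $p$ with $M_{r/2}1_U(p)\ge c$, where $c$ is independent of $r$. Choose a locally finite set of such points which is $(D+2)$-dense. For each one, rescale the $r$-ball of its chart to the unit ball $B\subset\mathbb R^{2n}$, with projection $\pi_p:\overline B\to X$. Then $|\pi_p^{-1}U|\ge c$. Take a smooth $F$ with $\frac12\le F\le1$, $F=1$ off $\pi_p^{-1}U$, and $\int_B(1-F)\ge c/4$. By \cite{CNS} there is a smooth convex solution of
\[
 \det D^2u=F\ \text{ in }B,\qquad u=\tfrac12\ \text{ on }\partial B .
\]
Comparison gives $|x|^2/2\le u\le1/2$, and hence $|Du|\le1$. Monge--Amp\`ere measures are weakly continuous under uniform convergence. It follows that $\max(u-|x|^2/2)\ge4b$ for some $b=b(n,D,\delta)>0$.

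The function $w_p=u-|x|^2/2+b(|x|^2-2)$ equals $-b$ on $\partial B$ and satisfies
\[
 \max w_p\ge2b,\qquad|Dw_p|\le3,\qquad D^2w_p\ge-I .
\]
Off $\pi_p^{-1}U$, the arithmetic--geometric mean inequality gives $\tr D^2w_p\ge4nb$. The rescaled metric is $Cr$-close in $C^1$ to the Euclidean one. Since $D^2w_p+I\ge0$, the Laplacian of $w_p$ in this metric is at least $(1-Cr)(\tr D^2w_p+2n)-2n-Cr$. Fix $r$ so that this is at least $b$ off $\pi_p^{-1}U$.

Let $W(y)$ be the regularized maximum \cite[Lemma I.5.18]{Dem}, with parameter $b/4$, of $0$ and the finitely many numbers $w_p(x)$ with $\pi_p(x)=y$. It exceeds the true maximum by a number in $[0,b/4]$, and it ignores entries lying $b/2$ or more below that maximum. In particular points near $\partial B$ do not contribute, so $W$ is smooth. Its gradient is a convex combination of the gradients of the entries, and its Hessian dominates the same combination of their Hessians. Thus $|W|+|\nabla W|\le C$ and $dd^cW\ge-C\omega$. The entry $0$ is ignored where $W\ge b$, so
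\[
 \Delta_\omega W\ge c\,1_{\{W\ge b\}}\quad\text{on }X\setminus U .
\]

Let $\chi\in[0,1]$ be a smooth function of $W$, equal to $0$ where $W\le b$ and to $1$ where $W\ge3b/2$. Then $\chi=1$ on balls of a uniform radius $r_1$ whose centers are $(D+3)$-dense. Solve $v-\Delta_\omega v=\chi$ with $0\le v\le1$. Schauder estimates in the charts give $|\nabla^2v|\le C$. Let $d$ be the distance from one of the centers. Compare $v$ first with $c(r_1^2-d^2)$ on $\{d\le r_1\}$, and then with $c(e^{-kd}-e^{-k(D+4)})$ on $\{r_1/2\le d\le D+4\}$, for $k$ large. This gives $v\ge c$ on $X$. Now $\psi=C'v+C''W$ satisfies \eqref{eq:psi} when $C''\gg C'\gg1$.
\end{proof}

We turn to holomorphic discs $f:\D\to X$ of finite area. Integrals over $\D$ and its subsets are taken with respect to $dx\,dy/\pi$. Integrals over $\T=\partial\D$ are taken with respect to normalized arc length. For a real $(1,1)$-form $\beta$ put
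\[
 A_\beta=\int_\D\beta(f'),\qquad
 T_\beta=\int_\D(1-|z|^2)\beta(f'),\qquad
 P_\beta=\int_\D\log|z|^{-2}\,\beta(f').
\]
We omit the subscript when $\beta=\omega$, and we set
\[
 e=|f'|_\omega^2,\qquad E=A-2T,\qquad f_r(z)=f(rz).
\]
Green's formula gives, for $h\in C(\overline\D)\cap C^2(\D)$ with $h_{z\bar z}\in L^1$,
\begin{equation}\label{eq:green}
 \int_\D(1-|z|^2)h_{z\bar z}=\int_\T h-\int_\D h,\qquad
 \int_\D\log|z|^{-2}h_{z\bar z}=\int_\T h-h(0).
\end{equation}
It also gives
\begin{equation}\label{eq:E}
 E(f_r)=\frac12\int_{|z|<r}\Big(r-\frac{|z|^2}r\Big)^2e_{z\bar z},\qquad 0<r<1 .
\end{equation}

The next lemma is essentially \cite[Propositions 4.2, 4.3 and 5.2]{OAI}; a detailed account is in \cite{Iwai}.

\begin{lemma}\label{le:var}
Let $g$ be a K\"ahler metric on $X$, and let $f$ be a holomorphic disc, continuous on $\overline\D$ and of class $W^{1,3}$. For some $p>2$ there is a holomorphic frame $V_1,\dots,V_n$ of $f^*T^{1,0}X$, of class $W^{1,p}$, whose Gram matrix $G$ with respect to $g$ equals $I$ on $\T$. For each $j$ there are holomorphic discs $f_{j,s}$, depending holomorphically on small $s\in\mathbb C$ in $W^{1,p}$, with
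\[
 f_{j,0}=f,\qquad f_{j,s}(0)=f(0),\qquad\partial_sf_{j,s}|_{s=0}=zV_j .
\]
Write $\mathcal LJ=\sum_j\partial_s\partial_{\bar s}J(f_{j,s})|_{s=0}$ for a functional $J$. Then for closed $\beta$,
\begin{gather*}
 \mathcal LP_\beta=\int_\T\tr_g\beta,\qquad
 \mathcal LT_\beta=\int_\T\tr_g\beta-\int_\D|z|^2\sum_j\beta(V_j),\\
 \mathcal LA_g=n-A_{\Ric(g)} .
\end{gather*}
\end{lemma}

\begin{proof}
The frame and the families are constructed in the cited papers. The constructions involve only a neighborhood of $f(\overline\D)$, so compactness of $X$ plays no role. The frame comes from factoring the boundary Gram matrix of any holomorphic frame. The families exist because holomorphic $W^{1,p}$ discs in any complex manifold form a complex Banach manifold \cite{For}, on which evaluation at $0$ is a submersion.

If $F(s,z)$ is holomorphic, a local potential for $\beta$ shows that $\beta(F_z)_{s\bar s}=\beta(F_s)_{z\bar z}$. With \eqref{eq:green} this gives the first two formulas. It also gives $\mathcal LA_g=\int_\D(|z|^2\tr G)_{z\bar z}$. The function
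\[
 h=|z|^2(\tr G-n)-\log\det G=O\big((1-|z|)|G-I|+|G-I|^2\big)
\]
has $h_{z\bar z}\in L^1$. Moreover $\int_{|z|>r}|h|=o((1-r)^2)$, by the continuity of $G$ and the Poincar\'e inequality. Testing against radial cutoffs gives $\int_\D h_{z\bar z}=0$. Since $(\log\det G)_{z\bar z}=-\Ric(g)(f')$, the last formula follows.
\end{proof}

Suppose now that $\omega$ is complete and $-1\le H\le\eta$, with $0\le\eta\le1$. We have $e_{z\bar z}=|\nabla f'|^2-H(f')e^2\ge-\eta e^2$. By the Heinz mean value inequality \cite[\S4.3]{MS}, there is an absolute constant $c_0\in(0,1]$ such that, whenever $\eta A\le c_0$,
\begin{equation}\label{eq:heinz}
 e(\zeta)\le C\varrho^{-2}\int_{|z-\zeta|<\varrho}e,\qquad0<\varrho\le1-|\zeta| .
\end{equation}
For discs with $\eta A\le c_0$ we shall use the following three facts.

\smallskip
(a) \emph{Compactness.} By \eqref{eq:heinz}, discs with fixed center and bounded area subconverge locally smoothly. Along such a sequence $A_g$ is lower semicontinuous for any metric $g$. For bounded $\beta$, the functionals $T_\beta$ and $P_\beta$ are continuous, since their weights vanish on $\T$.

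\smallskip
(b) \emph{Regularity.} Suppose that $A(f)-A(f_r)\le K(1-r)$ for $\frac12\le r<1$, where $K\ge A(f)$. Then $e\le CK/(1-|z|)$ by \eqref{eq:heinz}. So $f$ extends continuously to $\overline\D$, and a sum over dyadic annuli shows that $f\in W^{1,3}$.

\smallskip
(c) \emph{Curvature along the disc.} Put
\[
 Q=e_{z\bar z}+3\eta e^2\ge(\eta+|H(f')|)e^2,\qquad q^2=\int_\D(1-|z|^2)^2Q .
\]
From \eqref{eq:E}, \eqref{eq:heinz} and Fatou's lemma, and then from \eqref{eq:alg},
\begin{equation}\label{eq:Q}
 q^2\le2E+C\eta A^2,\qquad R(f',\overline{f'},w,\bar w)\le C\sqrt Q\,|w|^2 .
\end{equation}
Hence $\theta(f')\ge-C\sqrt Q$, and
\begin{equation}\label{eq:theta}
 \int_\D(1-|z|^2)\,|\theta(f')|\le T_\theta+Cq .
\end{equation}
For $\varrho<1-|\zeta|$, the subdisc $f^{\zeta,\varrho}(z)=f(\zeta+\varrho z)$ satisfies
\begin{equation}\label{eq:sub}
 E(f^{\zeta,\varrho})\le\varrho^2\int_{|z-\zeta|<\varrho}Q,\qquad
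 T_\theta(f^{\zeta,\varrho})\le\int_{|z-\zeta|<\varrho}|\theta(f')| .
\end{equation}

\begin{lemma}\label{le:gap}
Given $n$ and $C_0$, there is $\gamma>0$ with the following property. Let $(X,\omega)$ be complete K\"ahler with $-1\le H\le\eta$, where $0\le\eta\le1$. Suppose that $\sigma\ge\kappa$ on an open set $U$, where $0<\kappa\le1$, and that $\psi$ satisfies \eqref{eq:psi}. Then no holomorphic disc of finite area satisfies
\[
 \kappa T^2\ge\gamma^{-1},\qquad E\le\gamma,\qquad T_\theta\le\gamma,\qquad\eta A^2\le\gamma .
\]
\end{lemma}

\begin{proof}
Suppose that the data $(X_i,\omega_i,\eta_i,\kappa_i,U_i,\psi_i)$ admit such a disc with $\gamma=1/i$. Consider sequences of discs $f_i:\D\to X_i$, with $i$ running through any infinite set. Call a sequence \emph{tame} if $\kappa_iT^2\to\infty$, $\eta_iA^2\to0$, and $E$ and $T_\theta$ are bounded above. Call it \emph{null} if in addition $\limsup E\le0$ and $\limsup T_\theta\le0$. Null sequences exist by assumption. Let
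\[
 \Psi(f)=\int_\D2(1-|z|^2)\,\psi_i\circ f ,
\]
and let $\Psi_*$ be the supremum of $\limsup\Psi(f_i)$ over all null sequences. A diagonal choice gives a null sequence $f_i^0$ with $\Psi(f_i^0)\to\Psi_*$. Below, $C$ depends only on $n$ and $C_0$.

\smallskip
\emph{Step 1. For a tame sequence, the measure of $f_i^{-1}(U_i)$ tends to zero, and every weak-$*$ limit $\varphi\in L^\infty(\D)$ of $\psi_i\circ f_i$ satisfies $\varphi\le\Psi_*$ a.e.}

By \eqref{eq:Q} and \eqref{eq:theta}, the functions $Q$, $e_{z\bar z}$ and $\theta(f_i')$ are bounded in $L^1_{\rm loc}$. Also $T\to\infty$ and $A/T\to2$. So every subsequence of $e/T$ subconverges in $L^1_{\rm loc}$ to a harmonic function $h\ge0$ with $\int_\D(1-|z|^2)h=1$. Such an $h$ is positive, and therefore $\kappa_ie^2\to\infty$ in measure. On $f_i^{-1}(U_i)$ we have $\kappa_ie^2\le Q+\theta(f_i')^2$. This proves the first assertion.

For the second, pass to a subsequence along which the measures with densities $|\theta(f_i')|$ converge weakly in $\D$. Let $\zeta$ be a Lebesgue point of $\varphi$ which is not an atom of the limit measure. For fixed small $\varrho$, the sequence $f_i^{\zeta,\varrho}$ is tame. By \eqref{eq:sub}, its upper limits of $E$ and $T_\theta$ are at most $o(1)$ as $\varrho\to0$. A diagonal sequence is therefore null and has $\Psi\to\varphi(\zeta)$. Hence $\varphi(\zeta)\le\Psi_*$.

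\smallskip
\emph{Step 2. A maximizing disc.} Put $T_i=T(f_i^0)$, $\ell(f)=T(f)/T_i-1$ and $b=8C_0+8$. Fix a small $a>0$. By (a), for large $i$ the functional
\[
 J=\Psi-aE-a^2T_\theta-b\ell^2
\]
attains its maximum among discs with $f(0)=f_i^0(0)$ and $A\le5T_i$. Let $f_i$ be a maximizer. Note that $\eta_iT_i^2\to0$. Comparison with $f_i^0$ gives, at $f_i$,
\begin{equation}\label{eq:comp}
 aE+a^2T_\theta+b\ell^2\le\Psi-\Psi_*+o(1).
\end{equation}
On the other hand, $E\ge q^2/2-o(1)$ and $T_\theta\ge-Cq$ by (c). It follows that $E$ and $T_\theta$ are bounded, and that $|\ell|\le1/2$ for large $i$. Thus $f_i$ is tame, and $A=2T+E<5T_i$ for large $i$.

Pass to a subsequence along which $E,T_\theta,q,\ell$ converge and $\psi_i\circ f_i$ has a weak-$*$ limit $\varphi$. By Step 1,
\[
 \alpha:=\Psi_*-\lim\Psi=\int_\D2(1-|z|^2)(\Psi_*-\varphi)\ge0 .
\]
In the limit, \eqref{eq:comp} gives $\alpha+aq^2/2+b\ell^2\le-a^2T_\theta\le Ca^2q$. Hence
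\begin{equation}\label{eq:small}
 \lim q\le Ca,\qquad\lim T_\theta\le0,\qquad\alpha+\lim\ell^2\le Ca^3 .
\end{equation}

\smallskip
\emph{Step 3. Shrinking the disc.} Write $f=f_i$. The quantities $T_\beta(f_r)$ and $\Psi(f_r)$ are $C^1$ in $r\in[\frac12,1]$. For $\beta=\omega,\theta$ their derivatives are bounded by $CA$ and $C$ respectively. At $r=1$,
\[
 \frac d{dr}T_\beta(f_r)=2(A_\beta-T_\beta),\qquad
 \frac d{dr}\Psi(f_r)=\int_\D(8|z|^2-4)\,\psi_i\circ f .
\]
So $J(f)\ge J(f_r)$ implies $A(f)-A(f_r)\le Ca^{-1}A(f)(1-r)$. By (b), Lemma~\ref{le:var} applies to $f$, and $\int_\D(1-|z|)e^2\le Ca^{-1}A^2$.

The $r$-derivative of the weight in \eqref{eq:E} lies between $0$ and $C(1-|z|)$. Since $e_{z\bar z}\ge-\eta_ie^2$, we get
\[
 E(f)-E(f_r)\ge-Ca^{-1}\eta_iA^2(1-r).
\]
Divide $J(f)-J(f_r)\ge0$ by $1-r$, let $r\to1$, and then let $i\to\infty$. This gives
\[
 2a^2\limsup(A_\theta-T_\theta)\le\int_\D(8|z|^2-4)\varphi+C\lim|\ell| .
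\]
The weight $8|z|^2-4$ has mean zero and $\varphi\le\Psi_*$. So the last integral is at most $4\int_{|z|^2\le1/2}(\Psi_*-\varphi)\le4\alpha$. By \eqref{eq:small},
\begin{equation}\label{eq:Atheta}
 \limsup aA_\theta\le Ca^{1/2}.
\end{equation}

\smallskip
\emph{Step 4. The frame is almost unitary.} Take the frame of Lemma~\ref{le:var} for $g=\omega_i$. Let $V=\sum c_jV_j$, with constants satisfying $\sum|c_j|^2=1$. Then $\log|V|^2$ vanishes on $\T$, and $(\log|V|^2)_{z\bar z}\ge-C\sqrt Q$ by \eqref{eq:Q}.

For the Green function $\mathcal G\ge0$ of $\D$, the integral of $\mathcal G(\zeta,z)^2(1-|z|^2)^{-2}$ in $z$ is finite. By M\"obius invariance it does not depend on $\zeta$. The Cauchy--Schwarz inequality now gives $\log|V|^2\le Cq$ on $\D$. Thus $G\le(1+Ca)I$ for large $i$. By \eqref{eq:green} and \eqref{eq:small},
\[
 \int_\D(\tr G-n)\ge\int_\D\log\det G=-T_\theta\ge-o(1).
\]
These two bounds imply
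\begin{equation}\label{eq:G}
 \int_\D|G-I|\le Ca\qquad\text{for large }i .
\end{equation}

\smallskip
\emph{Step 5. Second variation.} The area constraint is not active, so $\mathcal LJ\le0$. By Lemma~\ref{le:var}, we have $|\mathcal LT|+|\mathcal LT_\theta|\le C$ and
\[
 \mathcal LE=A_\theta+2\int_\D|z|^2(\tr G-n)\le A_\theta+Ca .
\]
Along the $j$-th family, integration by parts gives
\[
 \partial_sT=\int_\D(1-|z|^2)\,\partial_z\langle zV_j,f'\rangle=\int_\D|z|^2\langle V_j,f'\rangle .
\]
So $|\partial_sT|^2\le CA$, and $\mathcal L(\ell^2)=O(1/T_i)$.

The form $dd^c\psi_i+C_0\omega_i$ is nonnegative, and its trace is at least $1+nC_0$ off $U_i$. The sum of its values on the $V_j$ is at least its trace times the least eigenvalue of $G$. Consequently
\[
 \sum_jdd^c\psi_i(V_j)\ge1-C|G-I|-C\,1_{f^{-1}(U_i)} .
\]
We obtain $\mathcal L\Psi$ by integrating the left side against $2(1-|z|^2)|z|^2$, a weight of total mass $1/3$. Step 1 and \eqref{eq:G} give $\mathcal L\Psi\ge\frac13-Ca-o(1)$. With \eqref{eq:Atheta},
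\[
 0\ge\liminf\mathcal LJ\ge\tfrac13-Ca^{1/2}.
\]
This is impossible for small $a$.
\end{proof}

We can now run the continuity method.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Replace $\omega$ by the metric of Lemma~\ref{le:smooth}, and adjust $\kappa,D,\delta$ accordingly. Then $-1\le H\le\eta$ with $\eta=C\varepsilon\kappa\le1$, and $\sigma\ge\kappa$ on an open $(D,\delta)$-thick set. Lemmas \ref{le:barrier} and \ref{le:gap} provide $\gamma=\gamma(n,D,\delta)$.

Since all derivatives of the curvature are bounded, $\omega$ has quasi-bounded geometry \cite{WY3}, and we may work in the H\"older spaces of Cheng--Yau \cite{CY}. Fix $t_1=t_1(n)\ge2n$ with $t_1\omega+\theta\ge\omega$. For $0\le t\le t_1$ we seek $u\in C^{4,1/2}(X)$ such that
\begin{equation}\label{eq:MA}
 \omega_t=t\omega+\theta+dd^cu,\qquad\omega_t^n=e^u\omega^n,
\end{equation}
and $\omega_t$ is uniformly equivalent to $\omega$. A solution is smooth and has $\Ric(\omega_t)=-\omega_t+t\omega$. Put $S=\tr_{\omega_t}\omega$ and $\Lambda=\sup_XS$. The Chern--Lu formula and Royden's lemma \cite{Roy} give, as in \cite{WY1},
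\begin{equation}\label{eq:CL}
 \Delta_{\omega_t}S\ge\Big(\frac tn-\eta\Big)S^2-S .
\end{equation}
The arithmetic--geometric mean inequality gives $ne^{-u/n}\le S$ and $ne^{u/n}\le C(n)+\Delta_\omega u$. By the Omori--Yau maximum principle,
\begin{equation}\label{eq:C2}
 -n\log\Lambda\le u\le C(n),\qquad\Lambda^{-1}\omega\le\omega_t\le C(n)\Lambda^{n-1}\omega .
\end{equation}

We \textbf{claim} that there is $L=L(n,\gamma)\ge2$ such that no solution has both $\kappa\Lambda\ge L$ and $2\eta\Lambda\le c_0$.

Suppose that a solution has both, and write $g=\omega_t$. In the proof of the claim, $c$ and $C$ depend only on $n$. By \eqref{eq:CL}, $\Delta_gS\ge-2S$. Choose $x$ with $S(x)\ge\Lambda/2$. Let $K=4n+7$, and let $\beta=dd^cS+K\omega$, a bounded closed form. Discs with $A_g\le2$ have $A\le2\Lambda$, so (a)--(c) apply to them. Let $f$ maximize
\[
 J=\Lambda^{-1}\big(S(x)+P_\beta\big)-A_g
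\]
among discs with $f(0)=x$ and $A_g\le2$. Comparison with $f_r$ gives $A_g(f)-A_g(f_r)=O(1-r)$, so $f$ is regular by (b). By \eqref{eq:green} and comparison with the constant disc,
\[
 J(f)=Y+K\Lambda^{-1}P-A_g\ge\tfrac12,\qquad\text{where }\ Y=\Lambda^{-1}\int_\T S\circ f\le1 .
\]
If $KP\le\Lambda/4$, then $Y\ge1/4$ and $A_g\le3/4$. The area constraint is then not active. Since $\Ric(g)\ge-g$, Lemma~\ref{le:var} gives the contradiction
\[
 0\ge\mathcal LJ\ge(K-2)Y-n-A_g>0 .
\]
Hence $P(f)\ge\Lambda/(4K)$.

We now find a subdisc of $f$ which is forbidden by Lemma~\ref{le:gap}. We have $A\le2\Lambda$ and $e\le C\Lambda(1-|z|)^{-2}$. So the lower bound for $P$ gives $r=r(n)<1$ with $\int_{|z|<r}e\ge c\Lambda$. Since $\theta\le g-dd^cu$, formulas \eqref{eq:green} and \eqref{eq:C2} give $T_\theta\le C\log\Lambda$. Then (c) yields
\[
 \int_\D(1-|z|^2)^2Q\le C\Lambda,\qquad\int_\D(1-|z|^2)|\theta(f')|\le C\sqrt\Lambda .
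\]
Consider the subdiscs $f^{\zeta,\varrho}$ with $|\zeta|<(1+r)/2$ and a fixed $\varrho<(1-r)/4$. Each has $T\le A\le C\varrho^2\Lambda$, and the integral of $T$ over $\zeta$ is at least $c\varrho^2\Lambda$. So $T\ge c\varrho^2\Lambda$ for a set of $\zeta$ of measure at least $c$. The right sides of \eqref{eq:sub} have integrals over $\zeta$ at most $C\varrho^4\Lambda$ and $C\varrho^2\sqrt\Lambda$. Take $\varrho^2=s/\sqrt\Lambda$ with $s$ small. By Chebyshev's inequality, some subdisc satisfies
\[
 \kappa T^2\ge cs^2L,\qquad E\le Cs^2,\qquad T_\theta\le Cs,\qquad\eta A^2\le Cs^2 .
\]
Choosing first $s=s(n,\gamma)$ small and then $L$ large contradicts Lemma~\ref{le:gap}. This proves the claim.

Put $\Lambda_0=L/\kappa$, and fix $\varepsilon=\varepsilon(n,D,\delta)$ so small that $2\eta\Lambda_0\le c_0$. Let $I$ be the set of $t\in[0,t_1]$ for which \eqref{eq:MA} has a solution with $\Lambda<\Lambda_0$. A solution exists at $t_1$ by the theorem of Cheng--Yau \cite{CY,WY3}. It has $\Lambda\le1$, by \eqref{eq:CL} and the maximum principle, so $t_1\in I$. The set $I$ is open because $\Delta_{\omega_t}-1$ is invertible on the H\"older spaces.

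For $t\in I$, the bounds \eqref{eq:C2} and the Evans--Krylov and Schauder estimates bound $u$ in $C^{4,1/2}(X)$ independently of $t$. At a limit point of $I$ we therefore get a solution with $\Lambda\le\Lambda_0$, and the claim excludes equality. Thus $I$ is closed, and $0\in I$. The metric $\omega_{\KE}=\omega_0$ is K\"ahler--Einstein, and \eqref{eq:main} follows from \eqref{eq:C2}.
\end{proof}

\section{Nonpositive holomorphic sectional curvature}

On a noncompact manifold some uniformity is needed. The metric $(1+|z|^2)|dz|^2$ is complete and has bounded negative curvature, but $\mathbb C$ has no metric of constant negative curvature. The uniformity in Theorem~\ref{th:main} turns out to be exactly the right one.

\begin{theorem}\label{th:iff}
Let $(X,\omega)$ be a complete K\"ahler manifold whose holomorphic sectional curvature is bounded and nonpositive. The following are equivalent.
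\begin{itemize}
\item[(1)] $X$ has a K\"ahler--Einstein metric of negative Ricci curvature which is uniformly equivalent to $\omega$.
\item[(2)] For some $D>0$,
\[
 \inf_{x\in X}\ \frac1{\vol B(x,D)}\int_{B(x,D)}\sigma\,d\vol>0 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Scale so that $|H|\le1$. Since $\sigma$ is bounded, (2) says that $\{\sigma\ge\kappa\}$ is thick for some $\kappa>0$. So (2) implies (1) by Theorem~\ref{th:main}.

Conversely, let $\Ric(g)=-g$ and $L^{-1}\omega\le g\le L\omega$. Constants now depend on $n$ and $L$. The function $u=\log(g^n/\omega^n)$ is bounded, and so is $dd^cu=g-\theta$. Elliptic estimates bound the lift $\tilde u$ in $W^{2,4n}$ on the ball $B$ of radius $r_0/2$ in every chart. In particular $|\nabla u|\le C$.

Fix $x\in X$ and a small $s>0$, and let $y$ maximize $u-s^2d(x,\cdot)$. Then $d(x,y)\le Cs^{-2}$. In the chart at any $p\in B(y,s^2)$ we have $\tilde u\le\tilde u(0)+Cs^2$. Hence $w(\xi)=\tilde u(\xi)-s|\xi|^2$ satisfies $w(0)-\max_{\partial B}w\ge cs$. It follows that $w$ minus any linear function of slope at most $c's$ has an interior maximum. So $Dw$ maps the set
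\[
 \Gamma=\{\xi\in B:\ D^2w\le0,\ |Dw|\le c's\}
\]
onto a ball of radius $c's$. The area formula and the $W^{2,4n}$ bound give
\[
 cs^{2n}\le\int_\Gamma|\det D^2w|\le C|\Gamma|^{1/2}.
\]

On $\Gamma$ we have $dd^cu\le Cs\,\omega$. Fix $s$ so small that $\theta\ge\omega/(2L)$ there, and put $Z=\{\sigma\ge(2L)^{-2}\}$. Then $M_11_Z\ge c$ on $B(y,s^2)$. By \eqref{eq:liou},
\[
 \vol\big(Z\cap B(y,2)\big)\ge c\vol B(y,s^2).
\]
Volume comparison now shows that $Z$ occupies a fixed fraction of $B(x,Cs^{-2}+2)$. This is (2).
\end{proof}

\begin{remark}
In the compact case the argument produces the K\"ahler--Einstein metric directly. Unlike \cite{WY2,DT}, it does not pass from bigness to ampleness through algebraic geometry.

Three limitations should be noted. The dependence on $\kappa$ in Theorem~\ref{th:main} is explicit, but the dependence on $n,D,\delta$ comes from compactness arguments and is not. The lower curvature bound is used throughout. Finally, Lemma~\ref{le:var} and \eqref{eq:alg} use that $\omega$ is K\"ahler. So Theorem~\ref{th:main} does not contain the Hermitian theorem of \cite{Wan}, and it does not decide whether every compact Hermitian manifold of quasi-negative holomorphic sectional curvature has ample canonical bundle.
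\end{remark}

\end{document}
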